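\documentclass[11pt]{article}

\usepackage{palatino}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathscr{F}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\chld}{\mathsf{Chld}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fpcm}{\mbox{$\cF$-PCM}}
\newcommand{\rfs}{Robust $\cF$-Supplier}

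\begin{document}
\title{Generalized Center Problems with Outliers,\\ without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the robust $\cF$-supplier problem, in which a set of facilities from a down-closed family $\cF$ must serve $m$ customers within the smallest possible radius. Chakrabarty and Negahbani proved that it has an efficient $3$-approximation whenever small linear objectives can be maximized over $\cF$ under a partition constraint. Their proof runs the ellipsoid method on a polytope defined by exponentially many variables.

We give a short, elementary proof of the same theorem. The algorithm is deterministic: it repeats the classical greedy clustering, always preferring as a representative the customer who has so far represented the fewest customers. The analysis bounds one sum of squares. It uses no relaxation, no separation oracle, and no outside result beyond the Cauchy--Schwarz inequality.
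\end{abstract}

\section{Introduction}

In the $k$-center problem one covers a finite metric space by $k$ balls of the smallest possible common radius. Greedy algorithms approximate this radius within a factor of $2$~\cite{Gon85,HS85}. The greedy approach survives restrictions on the centers: it gives a factor of $3$ under a knapsack constraint~\cite{HS86} or a matroid constraint~\cite{CLLW13}.

The \emph{robust} versions of these problems ask to cover only $m$ of the points, and here the best guarantees have come from linear programming. For robust $k$-center, the greedy algorithm of Charikar et al.~\cite{CKMN01} gives a factor of $3$, while LP rounding gives $2$~\cite{CGK16,HPST17}; see~\cite{BDG26} for a recent account. For robust matroid center, the combinatorial factor $7$ of Chen et al.~\cite{CLLW13} was improved to $5$ by Anegg, Vargas Koch and Zenklusen~\cite{AVZ22}, while LP rounding gives $3$~\cite{HPST17}.

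Chakrabarty and Negahbani~\cite{CN18} treated all down-closed families $\cF$ of center sets at once. They reduced the robust problem, losing a factor of $3$, to a problem without distances called \emph{$\cF$-maximization under partition constraints} (\fpcm). Their proof uses the round-or-cut method, as does later work that builds on it~\cite{AAKZ20,BCCN21}. We know of no earlier proof of their theorem that avoids the ellipsoid method.

\paragraph*{Our Contributions}

We give such a proof. The statement is unchanged, and appears formally as Theorem~\ref{thm:main}.

\begin{informal}[\cite{CN18}]
For every down-closed family $\cF$, polynomially many calls to an \fpcm{} solver suffice to compute, deterministically, a $3$-approximation for the robust $\cF$-supplier problem.
\end{informal}

The whole proof is in Section~\ref{sec:main}, and Table~\ref{tbl} compares it with the original. Section~\ref{sec:app} records three by-products.
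\begin{itemize}
\item Robust knapsack center and robust matroid center have combinatorial $3$-approximations (Theorem~\ref{thm:km}).
\item Robust $k$-center has a combinatorial $2$-approximation (Theorem~\ref{thm:kc}).
\item If randomness is allowed, it is enough to run the greedy clustering in uniformly random order $O(z+1)$ times per radius, where $z$ is the number of outliers (Theorem~\ref{thm:rand}).
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Proof in~\cite{CN18}} & \textbf{This proof}\\ \hline
Relaxation & coverage polytope & none\\ \hline
Greedy order given by & the current ellipsoid center & one counter per customer\\ \hline
Step between two rounds & find a valid cut, update the ellipsoid & add to the counters\\ \hline
Bound on the rounds & theory of the ellipsoid method & a sum of squares\\ \hline
\end{tabular}
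\caption{The two proofs. Both turn a greedy order into an \fpcm{} instance in the same way.}
\label{tbl}
\end{table}

\paragraph*{Our Technique}

Let $r$ be the optimal radius. The clustering of Hochbaum and Shmoys~\cite{HS86} repeatedly picks an unclustered customer as a \emph{representative} and gives it all unclustered customers within distance $2r$. Let $w(v)$ be the size of the cluster of $v$ if $v$ is a representative, and $0$ otherwise. Let $T$ be the set of customers that an optimal solution serves. If $w(T)\ge |T|$, then one call to the \fpcm{} solver gives a $3$-approximation. This step is due to~\cite{CN18}, who build on~\cite{CGK16,HPST17}. The difficulty is that $T$ is unknown, and those papers use fractional solutions to estimate it.

We make no attempt to estimate $T$. Instead we produce a list of clusterings over which \emph{every} customer has average weight very close to $1$. Then every set $T$ has average weight greater than $|T|-1$, and so $w(T)\ge|T|$ somewhere in the list. The list depends on neither $\cF$ nor $m$. To obtain it we let the customers take turns: in each round everyone pays one coin to their representative, and the poorest customers are picked first.

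The tools here are old. The rule is a variant of the carpool rule of Fagin and Williams~\cite{FW83} (see also~\cite{AAN98}). Its analysis is the squared-norm argument behind Blackwell's approachability theorem~\cite{Bla56} and the convergence of the perceptron~\cite{Nov62}, and replacing an LP solver by simple updates is a familiar theme~\cite{AHK12}. The greedy inequality~\eqref{eq:greedy} below is also used in~\cite{CN18}, with fractional coverage in the role of debt. What we add is the observation that sharing the role of representative evenly is all that the theorem needs.

\section{Preliminaries}\label{sec:prelim}

We use the definitions of~\cite{CN18}. For a function $x$ on a finite set and a subset $A$, write $x(A)=\sum_{a\in A}x(a)$. A nonempty family of sets is \emph{down-closed} if it contains all subsets of its members. As in~\cite{CN18}, distinct points may be at distance $0$.

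\begin{definition}[\rfs{} problem]
An instance $\cI=(F,C,d,m,\cF)$ consists of facilities $F$, customers $C$, a metric $d$ on $F\cup C$, an integer $0\le m\le |C|$, and a down-closed family $\cF\subseteq 2^F$. For $S\subseteq F$ let
\[
B_C(S,r)=\{v\in C: d(v,f)\le r \text{ for some } f\in S\}.
\]
The \emph{radius} of $S$ is the least $r\ge0$ with $|B_C(S,r)|\ge m$, or $\infty$ if there is none. We seek $S\in\cF$ of minimum radius $\opt(\cI)$. The \emph{center} version is the case $F=C$.
\end{definition}

\begin{definition}[\fpcm{} problem]
An instance $\cJ=(F,\cF,\cP,\val)$ consists of $F$ and $\cF$ as above, a collection $\cP$ of disjoint subsets of $F$ called \emph{parts}, and a function $\val:F\to\mathbb{Z}_{\ge0}$ that is constant on each part. A set is \emph{feasible} if it belongs to $\cF$ and has at most one element in each part. We seek a feasible $S$ maximizing $\val(S)$, and denote the maximum by $\opt(\cJ)$.
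\end{definition}

Here is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1]{CN18}}]\label{thm:main}
Let $\cI=(F,C,d,m,\cF)$ be a \rfs{} instance. Suppose that algorithm $\cA$ solves, in time at most $T_\cA$, every \fpcm{} instance on $(F,\cF)$ with values at most $|C|$. Then a set $S\in\cF$ of radius at most $3\,\opt(\cI)$ can be found in time $\poly(|\cI|)\,T_\cA$. The reduction is deterministic and accesses $\cF$ only through $\cA$.
\end{theorem}

An easy converse turns this into a dichotomy. We include it for completeness only; the reduction is that of~\cite{CN18} with different distances.

\begin{theorem}[{\cite[Theorem 2]{CN18}}]\label{thm:converse}
Suppose that algorithm $\cB$ approximates the \rfs{} problem within some finite factor. Then any \fpcm{} instance $\cJ$ with polynomially bounded values can be solved in polynomial time with calls to $\cB$.
\end{theorem}

\begin{proof}
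Make each facility outside the parts into a singleton part. Give each nonempty part its own location, holding its facilities and as many customers as their common value. Distinct locations are at distance $1$. Any $S\in\cF$ can be thinned to a feasible set by keeping one facility at each location it uses, and the thinned set has value $|B_C(S,0)|$. Run $\cB$ for $m=0,\dots,|C|$, thin the answers, and return the one of largest value. For $m=\opt(\cJ)$ the optimal radius is $0$, so the answer of $\cB$ has radius $0$ and its thinning has value at least $\opt(\cJ)$.
\end{proof}

From now on $n=|C|$ and $B_F(v,r)=\{f\in F: d(v,f)\le r\}$. We write $\one$ for the all-ones vector on $C$ and $\|\cdot\|$ for the Euclidean norm. We assume $m\ge1$ and $\cF\neq\{\emptyset\}$, since otherwise every member of $\cF$ is optimal. Then $\opt(\cI)$ is one of the distances between a customer and a facility.

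\section{Algorithm and Analysis: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $r\ge0$. Algorithm~\ref{alg} clusters the customers $n^3$ times, keeping an integer \emph{balance} $b(v)$ for each customer $v$. Section~\ref{sec:red} turns each round into an \fpcm{} instance. Section~\ref{sec:turns} shows that for $r=\opt(\cI)$ one of these instances yields a $3$-approximation.

\begin{algorithm}[ht]
\caption{Greedy clustering, taking turns}\label{alg}
\begin{algorithmic}[1]
\State $b(v)\gets0$ for all $v\in C$
\For{$t=1,\dots,n^3$}
  \State $U\gets C$, and $w_t(v)\gets0$ for all $v\in C$
  \While{$U\neq\emptyset$}
    \State pick $v\in U$ with the smallest $b(v)$ \label{ln:pick} \Comment{$v$ is a representative; ties are arbitrary}
    \State $\chld(v)\gets\{u\in U: d(u,v)\le 2r\}$
    \State $w_t(v)\gets|\chld(v)|$, and $U\gets U\setminus\chld(v)$
  \EndWhile
  \State $b\gets b+w_t-\one$ \label{ln:pay} \Comment{everyone pays one coin to their representative}
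\EndFor
\end{algorithmic}
\end{algorithm}

In each round the sets $\chld(v)$ partition $C$, so $w_t(C)=n$. Within a round, we write $\rep(u)=v$ when $u\in\chld(v)$.

\subsection{Reduction to \texorpdfstring{$\cF$}{F}-PCM}\label{sec:red}

The representatives of round $t$ are more than $2r$ apart, so their balls $B_F(v,r)$ are disjoint. Let $\cJ_t$ be the \fpcm{} instance whose parts are the nonempty ones among these balls. The facilities in the ball of a representative $v$ have value $w_t(v)\le n$, and all other facilities have value $0$.

\begin{claim}\label{clm:red}
If $S\subseteq F$ has at most one element in each part of $\cJ_t$, then
\[
\val(S)=w_t(B_C(S,r))\le|B_C(S,3r)|.
\]
\end{claim}

\begin{proof}
Both $\val(S)$ and $w_t(B_C(S,r))$ equal the sum of $|\chld(v)|$ over the representatives $v$ whose ball meets $S$. These sets $\chld(v)$ are disjoint, and their members are within $2r+r$ of $S$.
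\end{proof}

\subsection{Taking Turns}\label{sec:turns}

\begin{lemma}\label{lem:turns}
For every $T\subseteq C$ there is a round $t$ with $w_t(T)\ge|T|$.
\end{lemma}

\begin{proof}
Consider a round $t$ that starts with balances $b$, and let $g=w_t-\one$. Each customer $u$ was still in $U$ when $\rep(u)$ was picked, so $b(\rep(u))\le b(u)$ by Line~\ref{ln:pick}. Hence
\begin{equation}\label{eq:greedy}
\langle b,g\rangle=\sum_{u\in C}\bigl(b(\rep(u))-b(u)\bigr)\le0.
\end{equation}
Since $w_t$ is nonnegative with sum $n$, we also have $\|g\|^2=\|w_t\|^2-n<n^2$. Therefore
\[
\|b+g\|^2=\|b\|^2+2\langle b,g\rangle+\|g\|^2<\|b\|^2+n^2 .
\]
After all $n^3$ rounds we thus have $\|b\|^2<n^5$, and Cauchy--Schwarz gives $|b(T)|\le\sqrt n\,\|b\|<n^3$. But $b(T)=\sum_t\bigl(w_t(T)-|T|\bigr)$ is a sum of $n^3$ integers, so they cannot all be negative.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
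For each customer--facility distance $r$, run Algorithm~\ref{alg} and apply $\cA$ to every $\cJ_t$. Among the sets returned, all of which lie in $\cF$, output one of smallest radius. This takes at most $n^4|F|$ calls to $\cA$ and polynomial additional time.

Let $S^*$ be an optimal solution, and consider the run with $r=\opt(\cI)$. The set $T=B_C(S^*,r)$ has at least $m$ customers, so Lemma~\ref{lem:turns} gives a round $t$ with $w_t(T)\ge m$. Form $S'\subseteq S^*$ by taking one facility of $S^*$ from each part of $\cJ_t$ that $S^*$ meets. As $\cF$ is down-closed, $S'$ is feasible for $\cJ_t$. It meets the ball of a representative $v$ exactly when $v\in T$, so $\val(S')=w_t(T)\ge m$. The set $S$ that $\cA$ returns on $\cJ_t$ therefore has $\val(S)\ge m$. By Claim~\ref{clm:red}, $|B_C(S,3r)|\ge m$, so $S$ has radius at most $3\,\opt(\cI)$.
\end{proof}

\section{Applications and Extensions}\label{sec:app}

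The proof of the main theorem is now complete. The consequences drawn from it in~\cite{CN18} carry over, and the resulting algorithms are combinatorial whenever $\cA$ is. We describe the two main cases and then some variations.

\medskip\noindent
\textbf{Knapsack and Matroid Constraints.}
Under a knapsack constraint, $\cJ_t$ is solved by keeping the lightest facility of each part and running the usual dynamic program indexed by total value, which is at most $n$. Under a matroid constraint, $\cJ_t$ asks for a maximum-value common independent set of the given matroid and a partition matroid. This has a combinatorial polynomial time algorithm, given an independence oracle~\cite{Fra81}. These are the solvers used in~\cite{CN18}, and with our reduction they give the following.\footnote{We count customers, as~\cite{CN18} does. The $5$-approximation of~\cite{AVZ22} also allows arbitrary weights on the customers, which we do not treat.}

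\begin{theorem}\label{thm:km}
Robust knapsack center and robust matroid center, as well as their supplier versions, have deterministic polynomial time $3$-approximations that solve no linear program.
\end{theorem}

\noindent
\textbf{A Cardinality Constraint.}
When $F=C$ and any $k$ points may be opened, we can open the representatives themselves. This recovers the factor of~\cite{CGK16,HPST17}.

\begin{theorem}\label{thm:kc}
For each $r$ and each round $t$ of Algorithm~\ref{alg}, take the $k$ representatives with the largest $w_t$, or all of them if there are fewer. The best of these sets is a $2$-approximation for robust $k$-center.
\end{theorem}

\begin{proof}
Take $r$, $S^*$, $T$ and $t$ as in the proof of Theorem~\ref{thm:main}. The representatives in $T$ have disjoint balls that all meet $S^*$, so there are at most $k$ of them. The clusters of the chosen representatives thus hold at least $w_t(T)\ge m$ points, each within $2r$ of its representative.
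\end{proof}

\subsection{The Case of a Random Order}

The balances keep the average weight of each customer close to $1$. A random order makes the expected weight exactly $1$, with no balances at all. A round is then the \textsc{Pivot} procedure of Ailon, Charikar and Newman~\cite{ACN08}, whose analysis uses a similar symmetry.

\begin{theorem}\label{thm:rand}
Let $z=n-m$ and $0<\delta<1$. Suppose that Line~\ref{ln:pick} picks $v$ uniformly at random from $U$, and that the number of rounds is $\lceil(z+1)\ln(1/\delta)\rceil$. Then the approximation guarantees of Theorems~\ref{thm:main} and~\ref{thm:kc} hold with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Fix a round $t$ and customers $u,v$. Condition on the history before any one iteration of the while loop. The events that this iteration sets $\rep(u)=v$, and that it sets $\rep(v)=u$, have the same probability: $1/|U|$ if $u,v\in U$ and $d(u,v)\le2r$, and $0$ otherwise. Summing over the iterations gives $\Pr[\rep(u)=v]=\Pr[\rep(v)=u]$. Hence
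\[
\mathbb{E}[w_t(v)]=\sum_{u\in C}\Pr[\rep(u)=v]=\sum_{u\in C}\Pr[\rep(v)=u]=1.
\]
Now take $r$ and $T$ as in the proof of Theorem~\ref{thm:main}, and let $p=\Pr[w_t(T)\ge m]$. Since $w_t(T)$ is an integer and at most $n$, we get $m\le\mathbb{E}[w_t(T)]\le pn+(1-p)(m-1)$, so $p\ge1/(z+1)$. The rounds are independent, so with probability at least $1-\delta$ one of them has $w_t(T)\ge m$. Both earlier proofs use Lemma~\ref{lem:turns} only to obtain such a round.
\end{proof}

\subsection{Handling Approximation}

The instances $\cJ_t$ do not depend on the answers of $\cA$, and for $r=\opt(\cI)$ we showed that one of them has $\opt(\cJ_t)\ge m$. Both bi-criteria extensions in~\cite{CN18} therefore follow from Claim~\ref{clm:red}. If $\cA$ is only a $\rho$-approximation, with $\rho\le1$, then one of its answers serves at least $\rho m$ customers within $3\,\opt(\cI)$. If $\cA$ attains the value $\opt(\cJ_t)$ and respects the parts, but may answer from a larger family $\cF'\supseteq\cF$, then one of its answers is a set in $\cF'$ that serves $m$ customers within $3\,\opt(\cI)$. In each case we output the answer that serves the required number of customers within the smallest distance.

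\end{document}
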